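\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rmd}{{\mathrm d}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmi}{{\mathrm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
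\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{From Star Graphs to Complete Graphs:\\ The Onset of Quantum Ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berkolaiko, Keating and Winn proved that large star graphs with incommensurate,
nearly equal bond lengths are not quantum ergodic. A star is the complete
bipartite graph $K_{1,n}$. We prove that the graphs $K_{m,n}$, with Neumann
conditions and incommensurate lengths of comparable size, are quantum ergodic if
and only if $\min(m,n)\to\infty$. The negative half holds for every graph that
is broken into small pieces by removing boundedly many vertices. The positive
half also holds for complete graphs, and for regular expanders of any degree at
least three with few short cycles. For stars we find the limit distribution of
the matrix elements of an arbitrary bounded observable, for a general
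distribution of bond lengths.
\end{abstract}

\section{Introduction}

When the classical limit of a quantum system is ergodic, one expects almost all
highly excited states to be evenly spread. For the Laplacian on a compact
manifold this is Schnirelman's theorem \cite{S}, and the property is called
quantum ergodicity.

Kottos and Smilansky \cite{KS} proposed metric graphs with incommensurate bond
lengths as models of quantum chaos. A fixed graph with Neumann (Kirchhoff)
conditions is in general not quantum ergodic \cite{CdV}. One therefore averages
over the spectrum of each graph and then lets the graph grow. Berkolaiko,
Keating and Winn \cite{BKW}, building on \cite{KMW}, showed that quantum
ergodicity can fail even in this limit. They took a star with $b$ bonds whose
lengths lie in an interval of width $o(1/b)$, and computed the non-degenerate
limit distribution of the mass carried by a fixed fraction of the bonds. Later
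work on stars has dealt with the entropy of eigenfunctions \cite{KaS} and with
multifractal subsequences (see \cite{N} and the references there).

In the other direction, Gnutzmann, Keating and Piotet \cite{GKP} predicted, from
a saddle-point approximation, that graphs with $B$ bonds are quantum ergodic if
$B\Delta\to\infty$, where $\Delta$ is the spectral gap of the classical Markov
chain. Proofs in the high-energy regime have used special scattering matrices:
those which quantise interval maps \cite{BKS}, and those which forbid
back-scattering \cite{BrW}. Neumann vertices of large degree, by contrast,
reflect almost everything. For Neumann conditions there are theorems in the
spirit of the results on discrete graphs \cite{AL,AS,BLS}. They concern
equilateral expanders \cite{ISW} and, more generally, expanders of bounded degree
in a bounded energy window where the limiting tree is assumed to have absolutely
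continuous spectrum with moment bounds \cite{AISW}. That assumption has been
verified for periodic and weakly disordered lengths. At high energy, however,
incommensurate lengths produce completely random phases. To our knowledge the
prediction of \cite{GKP} has remained unproved for complete Neumann graphs and
for regular Neumann expanders; see \cite{BGn} for a recent review.

Here we determine how far the phenomenon found in \cite{BKW} extends. It persists
for general lengths, and when the central vertex is replaced by any bounded
number of vertices. Among complete bipartite graphs it disappears as soon as that
number tends to infinity, however slowly. The proof also settles the two cases
just mentioned.

\subsection{Main results}

Every metric graph $\Gamma$ below is compact, connected and not a circle. It has
Neumann conditions at all vertices, and its $B$ bond lengths $L_e$ are linearly
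independent over $\Q$. We write $|\Gamma|$ for the total length, and
$\psi_1,\psi_2,\ldots$ for real orthonormal eigenfunctions belonging to the
positive eigenvalues $k_1^2\leq k_2^2\leq\cdots$. An observable is a measurable
function $f:\Gamma\to[-1,1]$. Its mean over $\Gamma$ is $\bar f$, and its mean over
the bond $e$ is $f_e$. Put
\[
 \Var(f)=\lim_{N\to\infty}\frac1N\sum_{n=1}^N
 \bigl(\langle\psi_n|f|\psi_n\rangle-\bar f\,\bigr)^2,
 \qquad {\mathcal V}(\Gamma)=\sup_f\Var(f).
\]
The limit exists by proposition \ref{prop:torus}. A sequence of graphs is
\emph{quantum ergodic} if ${\mathcal V}(\Gamma)\to0$. We shall use the condition
\begin{itemize}
\item[(L)] $\max_eL_e\leq\Lambda|\Gamma|/B$, with $\Lambda$ fixed along the sequence.
\end{itemize}

\begin{theorem}\label{thm:main}
A sequence of complete bipartite graphs $K_{m,n}$, with $1\leq m\leq n$ and
$n\to\infty$, which satisfies {\rm(L)} is quantum ergodic if and only if
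$m\to\infty$.
\end{theorem}

The quantity $B\Delta$ is of order $m$ for these graphs, so the criterion of
\cite{GKP} is correct and sharp for them. Each half of theorem \ref{thm:main} is a
case of a more general statement. Call a bipartite graph biregular if the degree
is constant on each of its two vertex classes. Let $\chi_\ell$ be the probability
that a non-backtracking random walk of $\ell$ bonds, started on a uniformly chosen
directed bond, visits some vertex twice.

\begin{theorem}\label{thm:QE}
Consider a sequence of simple graphs, each regular or biregular, with all degrees
at least $3$. The degrees need not be bounded. Assume {\rm(L)} and
\begin{itemize}
\item[{\rm(E)}] all eigenvalues of the simple random walk other than $\pm1$ lie in
$[-\sigma,\sigma]$, with $\sigma<1$ fixed;
\item[{\rm(C)}] $\chi_\ell\to0$ for each $\ell$.
\end{itemize}
Then the sequence is quantum ergodic.
\end{theorem}

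\begin{remark}\label{rem:C}
If the least degree is $d_{\min}$ then $\chi_\ell\leq\ell^2/(d_{\min}-1)$, so
{\rm(C)} is automatic when $d_{\min}\to\infty$. In particular, complete graphs
satisfying {\rm(L)} are quantum ergodic. For bounded degrees, {\rm(C)} is local
convergence to a tree. Our proof does not give a rate of decay for $\mathcal V$.
\end{remark}

\begin{theorem}\label{thm:lower}
Suppose that removing $r\geq1$ vertices from $\Gamma$, as points of the metric
graph, leaves components $\Gamma_j$ of lengths $\ell_j|\Gamma|$. Then there is an
observable $f$, equal to $1$ or $-1$ on each component, with
\[
 \Var(f)\geq\frac1{136\,r}-\sum_j\ell_j^2 .
\]
\end{theorem}

Theorem \ref{thm:lower} needs neither (L) nor any information about the
components. For stars we can describe the whole distribution. Let
$y_1,y_2,\ldots$ be the points of a Poisson process on $\R$ of intensity
$\rmd y/(\pi y^2)$, in order of decreasing modulus, and let
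$y_0=-\lim_{\delta\to0}\sum_{i\geq1,\,|y_i|>\delta}y_i$.

\begin{theorem}\label{thm:star}
Let $\Gamma$ be a star with $b\geq2$ bonds, and $f$ an observable.
\begin{itemize}
\item[{\rm(i)}] Choose a bond $e_0$ with probability $L_{e_0}/|\Gamma|$. Let $t_e$,
$e\neq e_0$, be independent standard Cauchy variables, and
$t_{e_0}=-\sum_{e\neq e_0}t_e$. As $N\to\infty$ the empirical distribution of
$\langle\psi_n|f|\psi_n\rangle$, $n\leq N$, tends to the law of
\[
 \frac{\sum_eL_ef_e(1+t_e^2)}{\sum_eL_e(1+t_e^2)} .
\]
\item[{\rm(ii)}] Let $b\to\infty$ subject to {\rm(L)}, and let the empirical
distribution of the pairs $(bL_e/|\Gamma|,f_e)$ tend to
$\nu(\rmd\lambda,\rmd\varphi)$. Then the law in {\rm(i)} tends to that of
\begin{equation}\label{eq:limit}
 \frac{\sum_{i\geq0}\lambda_i\varphi_iy_i^2}{\sum_{i\geq0}\lambda_iy_i^2}.
\end{equation}
Here the pairs $(\lambda_i,\varphi_i)$ are independent of each other and of
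$(y_i)$, with law $\nu$ for $i\geq1$ and $\lambda\nu$ for $i=0$. The variable
\eqref{eq:limit} is constant only if $\varphi_0$ is.
\end{itemize}
\end{theorem}

The limit theorem of \cite{BKW} concerns the case $\lambda=1$,
$\varphi\in\{0,1\}$. In particular its limit law is unchanged if the width
$o(1/b)$ of the interval of lengths is replaced by $o(1)$.

\section{Quantum graphs}\label{sec:def}

The Laplacian acts as $-\rmd^2/\rmd y^2$ on each bond. The Neumann conditions
require continuity at each vertex, and that the outgoing derivatives there sum to
zero. Inserting vertices of degree two does not change the operator, and for
almost every choice of their positions the lengths stay independent over $\Q$. We
may therefore take $\Gamma$ to be simple and bipartite. We call the vertices of
one class \emph{hubs} and those of the other \emph{centres}.

On $\C^B$, let $P_1$ be the orthogonal projection that averages over the bonds at
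each hub, and $P_2$ the one that averages over the bonds at each centre. For
$x\in(\R/2\pi\Z)^B$ put
\[
 D=\operatorname{diag}(\rme^{\rmi x_e}),\qquad V(x)=D(2P_2-1)D,\qquad
 U(x)=(2P_1-1)V(x).
\]
We identify a vector such as $L=(L_e)$ with a diagonal matrix when convenient.
Measure $y$ from the hub, and write a solution of $-\psi''=k^2\psi$, $k>0$, as
$a(e)\rme^{\rmi ky}+a'(e)\rme^{-\rmi ky}$ on the bond $e$. The conditions at the
centres read $a'=V(kL)a$, and those at the hubs read $a=(2P_1-1)a'$. Hence
$\psi\mapsto a$ identifies the eigenspace with $\ker(1-U(kL))$.

For the real function $\psi_n$ we have $a_n'=\overline{a_n}$. Since
$\|\psi_n'\|=k_n$, the numbers $w_n(e)=2L_e|a_n(e)|^2$ sum to one. The
Riemann--Lebesgue lemma gives
\begin{equation}\label{eq:RL}
 \langle\psi_n|f|\psi_n\rangle=\sum_ef_ew_n(e)+o(1),\qquad n\to\infty .
\end{equation}

From now on the phases $x_e$ are independent and uniform. We shall often use that
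their law is invariant under a common shift, and that
\begin{equation}\label{eq:shift}
 V(x+s\one)=\rme^{2\rmi s}V(x),\qquad U(x+s\one)=\rme^{2\rmi s}U(x).
\end{equation}

\section{Distribution of the matrix elements}

The next proposition is a form of the results of Barra and Gaspard \cite{BG} and
of Berkolaiko and Winn \cite{BeW}. We prove the version that we need. The symbol
$\sum_v$ denotes a sum over an orthonormal eigenbasis of $U(x)$, and
$w_v(e)=L_e|v(e)|^2/\langle v,Lv\rangle$.

\begin{proposition}\label{prop:torus}
The spectrum of $U(x)$ is almost surely simple, and for continuous $h$,
\[
 \lim_{N\to\infty}\frac1N\sum_{n=1}^Nh(w_n)
 =\frac1{|\Gamma|}\,\E\sum_v\langle v,Lv\rangle\,h(w_v).
\]
In particular the mean of $w_n(e)$ over $n$ is $L_e/|\Gamma|$.
\end{proposition}

\begin{proof}
For any positive lengths, $U(kL)$ has eigenvalues $\rme^{\rmi\theta_l(k)}$ and
orthonormal eigenvectors $v_l(k)$ that are analytic in $k\in\R$, and
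\begin{equation}\label{eq:speed}
 \theta_l'=\langle v_l,(L+V^*LV)v_l\rangle\in[2\min L_e,\,2\max L_e].
\end{equation}
If the discriminant of $U(x)$ vanished identically, two branches would coincide,
and the Laplacian would have a multiple eigenvalue for every choice of lengths.
But Friedlander \cite{F} proved that a connected graph other than a circle has
simple Neumann spectrum for a residual set of lengths. So the discriminant, a
trigonometric polynomial, vanishes only on a closed null set $\mathcal Z$. This set
is invariant under common shifts.

Let $M(x)$ be a continuous matrix function that is invariant under common shifts.
For $0<z<1$ consider the measure
\[
 \mu_z(\rmd k)=\sum_{t\in\Z}z^{|t|}\tr(MU^t)(kL)\,\rmd k .
\]
The sum over $t$ is a Poisson kernel in each $\theta_l$. By \eqref{eq:speed}, the
variation of $\mu_z$ on unit intervals is $O(\sup\|M\|)$ uniformly in $z$, and as
$z\to1$ it converges vaguely to
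\[
 \mu_1=2\pi\sum_l\ \sum_{k:\,\theta_l(k)\in2\pi\Z}
 \frac{\langle v_l,Mv_l\rangle}{\theta_l'(k)}\,\delta_k .
\]
We claim that $\mu_1([0,K])/K\to\E\tr M$ as $K\to\infty$. By Fej\'er's theorem we
may take $M$ to be a trigonometric polynomial. The term of index $t$ then involves
frequencies $\sum_em_eL_e$ with integers $m_e$ that are bounded below and sum to
$2t$. Only finitely many of these lie in $[-1,1]$, and by rational independence
the frequency zero comes only from the constant term of $\tr M$. So if $\phi$ is a
Schwartz function with compactly supported Fourier transform, then
$K^{-1}\int\phi(k/K)\,\mu_z(\rmd k)=\E\tr M\int\phi$ for all large $K$ and all
$z\leq1$. The claim follows on approximating the indicator of $[0,1]$ by such
functions and using the bound on the variation.

Now take $M=\chi\sum_v\langle v,Lv\rangle h(w_v)vv^*$, where $0\leq\chi\leq1$ is
continuous, shift invariant and zero near $\mathcal Z$. If $\chi(k_nL)\neq0$ then
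$k_n$ is simple and $v_l$ is a multiple of $a_n$. As $Va_n=\overline{a_n}$, this
gives $\theta_l'=2\langle v_l,Lv_l\rangle$. With Weyl's law
$k_N\sim\pi N/|\Gamma|$ we obtain the required formula with the factor $\chi$
inserted on both sides. The case $h=1$ shows that $1-\chi(k_nL)$ has mean
$O(\E(1-\chi))$ over $n$, which can be made arbitrarily small.
\end{proof}

\section{The large star limit}

Let $t_1,\ldots,t_d$ be independent standard Cauchy variables and
$t_0=-\sum_{i\geq1}t_i$. Define a random probability vector $\omega=\omega^{(d)}$ by
\[
 \omega_i=\frac{1+t_i^2}{\sum_{l=0}^d(1+t_l^2)}\quad(d<\infty),\qquad
 \omega_i=\frac{y_i^2}{\sum_{l\geq0}y_l^2}\quad(d=\infty).
\]
All its entries are almost surely positive. Cauchy variables were used for stars in
\cite{KMW}, and a related Poisson description of rank-one perturbations appears in
\cite{ASW}.

\begin{lemma}\label{lem:star}
Let $V$ be the matrix of a single centre with bonds $0,\ldots,d$. Almost surely its
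eigenvalues strictly interlace those of $-D^2$. For bounded measurable $\Phi$, its
eigenvectors satisfy
\[
 \E\sum_v|v(0)|^2\,\Phi\bigl(|v(0)|^2,\ldots,|v(d)|^2\bigr)=\E\,\Phi(\omega^{(d)}).
\]
\end{lemma}

\begin{proof}
The equation $Vv=\rme^{2\rmi s}v$ is $(\rme^{2\rmi s}+D^2)v=2DP_2Dv$. With
$\xi_i=x_i-s$, it is solved by $v(i)\propto\sec\xi_i$ whenever
$\sum_i\tan\xi_i=0$. If the $x_i$ are distinct modulo $\pi$, there is one root
$s\in\R/\pi\Z$ between each two consecutive poles. This accounts for all $d+1$
eigenvalues.

Working modulo $\pi$, we can therefore parametrise the pairs $(x,v)$ by
$(s,\xi_1,\ldots,\xi_d)$, with $\tan\xi_0=-\sum_{i\geq1}\tan\xi_i$. The Jacobian of
$x=\xi+s\one$ is
\[
 1-\sum_{i\geq1}\frac{\partial\xi_0}{\partial\xi_i}
 =\frac{\sum_{i\geq0}\sec^2\xi_i}{\sec^2\xi_0}=\frac1{|v(0)|^2}.
\]
Thus $|v(0)|^2\rmd x=\rmd s\,\rmd\xi_1\cdots\rmd\xi_d$, and we set $t_i=\tan\xi_i$.
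\end{proof}

\begin{lemma}\label{lem:omega}
Arrange $\omega_1,\omega_2,\ldots$ in decreasing order.
\begin{itemize}
\item[{\rm(a)}] The finite-dimensional distributions of $\omega^{(d)}$ tend to those
of $\omega^{(\infty)}$ as $d\to\infty$.
\item[{\rm(b)}] For $1\leq d\leq\infty$ the measure
$\E\sum_{i\geq1}\omega_i\,\delta_{(\omega_0,\omega_i)}$ on $(0,1]^2$ is symmetric under
exchange of the two coordinates.
\item[{\rm(c)}] The sum $\sum_{i\geq1}\sqrt{\omega_i/\omega_0}$ equals $1$ if $d=1$. If
$2\leq d\leq\infty$ it exceeds $1$ almost surely, and the law of
$\omega_1/\omega_0$ has unbounded support.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\delta>0$, the points $t_i/d$, $i\geq1$, of modulus greater than $\delta$
converge in law to the corresponding part of the Poisson process. The other points
contribute to $\sum t_i/d$ a centred variable of variance at most $2\delta/\pi$,
and to $\sum t_i^2/d^2$ a variable of mean at most $2\delta/\pi$. The same bounds
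hold for the Poisson process. Now let $\delta\to0$.

(b) For finite $d$, lemma \ref{lem:star} identifies the measure with
\[
 \frac1{d+1}\,\E\sum_v\sum_{i\neq l}|v(i)|^2|v(l)|^2\,\delta_{(|v(i)|^2,|v(l)|^2)} .
\]
The case $d=\infty$ follows from (a) by testing against continuous functions of
compact support in $(0,1]^2$.

(c) For $d=1$ we have $\omega_0=\omega_1$. For $2\leq d<\infty$,
$\sum_{i\geq1}|1+\rmi t_i|\geq|d-\rmi t_0|>|1+\rmi t_0|$. For $d=\infty$,
$\sum|y_i|=\infty$. Finally, with positive probability two of the $t_i$ (or $y_i$)
are as large as we please and nearly cancel, while the sum of the others stays
bounded.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:star}]
Regard the outer vertices as hubs. Then $U=V$, and (i) follows from \eqref{eq:RL},
proposition \ref{prop:torus} and lemma \ref{lem:star}.

For (ii), mark $t_e/b$ with $(bL_e/|\Gamma|,f_e)$. The law of the mark of $e_0$
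tends to $\lambda\nu$. Whatever $e_0$ is, the other marked points with
$|t_e|>\delta b$ tend to a Poisson process of intensity
$\rmd y/(\pi y^2)\otimes\nu$ on $|y|>\delta$. The marks are bounded, so the small
points are controlled as in lemma \ref{lem:omega}(a). Since $\lambda_0y_0^2>0$, the
quotient converges in law to \eqref{eq:limit}.

By proposition \ref{prop:torus}, the mean of \eqref{eq:limit} is
$c=\lim\bar f=\E\varphi_0$. If \eqref{eq:limit} is constant, then
$\lambda_0(\varphi_0-c)=-y_0^{-2}\sum_{i\geq1}\lambda_i(\varphi_i-c)y_i^2$. The two
sides are independent, and hence constant. So $\varphi_0-c$ has constant sign and
mean zero, and must vanish.
\end{proof}

\section{Proof of theorem \ref{thm:lower}}

Divide each bond into a large even number of parts, so that the original vertices
are hubs and the ratio of any two new lengths is at most $\Lambda_0$. We can take
$\Lambda_0$ arbitrarily close to $1$. Let $v_j$ be the restriction of $v$ to the
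bonds of $\Gamma_j$, and put $I_v=\sum_j\|v_j\|^4$. By proposition
\ref{prop:torus}, the average of $\Var(f)$ over all choices of signs is
\begin{equation}\label{eq:signs}
 \frac1{|\Gamma|}\,\E\sum_v\sum_j\frac{\langle v_j,Lv_j\rangle^2}{\langle v,Lv\rangle}
 -\sum_j\ell_j^2\ \geq\ \frac1{\Lambda_0^2B}\,\E\sum_vI_v-\sum_j\ell_j^2 .
\end{equation}

Define $U_0$ by replacing the blocks of $2P_1-1$ at the $r$ removed vertices by
$-1$. Then $U-U_0$ has rank $r$. Moreover $U_0$ is a direct sum of independent
unitary matrices, one for each component, and the law of each is invariant under
multiplication by a phase. Let $u$ run over an orthonormal eigenbasis of $U_0$
adapted to this sum, and denote the eigenphases by $\theta_u$ and $\theta_v$. As
$U^t-U_0^t$ has rank at most $tr$,
\[
 \sum_{u,v}|\langle u,v\rangle|^2\,|1-\rme^{\rmi t(\theta_u-\theta_v)}|^2
 =\|U^t-U_0^t\|_\HS^2\leq4tr .
\]
Average this over $0\leq t<T=\lceil B/4r\rceil$, and put $\delta=2\pi/T$. For
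$\delta<|\theta|\leq\pi$ the average of $\rme^{\rmi t\theta}$ has modulus at most
$\pi/(T|\theta|)\leq\frac12$, so that of $|1-\rme^{\rmi t\theta}|^2$ is at least
$1$. Measuring distances on the circle, we get
\[
 \sum_vm_v\geq B-2(T-1)r\geq\frac B2,\qquad\text{where }\
 m_v=\sum_{u:\,|\theta_u-\theta_v|\leq\delta}|\langle u,v\rangle|^2 .
\]

Let $n_v$ be the number of components with an eigenphase within $\delta$ of
$\theta_v$, and $n_u'$ the number with an eigenphase within $2\delta$ of
$\theta_u$. By independence and phase invariance,
\[
 \E\sum_vm_vn_v\leq\E\sum_un_u'\leq B\Bigl(1+\frac{4\delta}{2\pi}B\Bigr)\leq17rB .
\]
The Cauchy--Schwarz inequality gives $m_v^2\leq n_vI_v$, that is,
$m_v\leq(m_vn_v)^{1/3}I_v^{1/3}$. By H\"older's inequality,
$\frac18\leq17r\cdot B^{-1}\E\sum_vI_v$. Insert this in \eqref{eq:signs}, whose
left side does not depend on the subdivision, and let $\Lambda_0\to1$. \qed

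\section{Waves on the infinite tree}

From here on hubs have degree $q$ and centres have degree $p$, with
\begin{equation}\label{eq:pq}
 2\leq p\leq q,\qquad q\geq3 .
\end{equation}
Let $\T$ be the infinite tree with these degrees, carrying independent uniform
phases. Automorphisms and covering maps will always send hubs to hubs. On $\T$ or
on a finite graph, and for $0<\epsilon<1$, put
\[
 \rho=z^2=1-\frac\epsilon q\quad(z>0),\qquad R=(1-zU)^{-1},
\]
\begin{equation}\label{eq:kappa}
 \kappa(e,e')=(1-\rho)\,\E|R(e',e)|^2=(1-\rho)\sum_{t\geq0}\rho^t\,\E|U^t(e',e)|^2 .
\end{equation}
The second equality follows from \eqref{eq:shift}, and shows that $\kappa$ is a
stochastic matrix. It describes a wave after a time of order $q/\epsilon$. Bonds
that share a vertex are said to be at distance one.

\begin{proposition}\label{prop:escape}
For each $\ell\geq0$ we have $\sum_{\dist(e,e')=\ell}\kappa_\T(e,e')\to0$ as
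$\epsilon\to0$, uniformly in $p$ and $q$.
\end{proposition}

The proof shows that a recursion for reflection coefficients has no localised
solution. This strategy, and the role of the exponent $\frac12$ below, go back to
Abou-Chacra, Anderson and Thouless \cite{AAT}. See \cite{CS} for a model with
random phases, \cite{AW} for rigorous results on Schr\"odinger operators, and
\cite{DL} for the distributional equations involved.

Consider waves that are multiplied by $\sqrt z\,\rme^{\rmi x_e}$ on crossing the
bond $e$, and are scattered at the vertices by $2P_1-1$ and $2P_2-1$. The
\emph{branch} of a directed bond $c$ consists of $c$ and everything beyond it. Feed
a unit amplitude into $c$. Because of the damping there is a unique square-summable
stationary wave on the branch. Let $r_c$ be the amplitude that returns to the
start of $c$. Then $1-|r_c|^2$ is the power absorbed in the branch. Also
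$r_c=z\rme^{2\rmi x_c}\gamma_c$, where the reflection coefficient $\gamma_c$ at the
end of $c$ has $|\gamma_c|\leq1$ and depends only on the phases beyond $c$. Define
\[
 Y_c=\frac{1-|r_c|^2}{1-\rho}\geq1 .
\]

Label the bonds that follow $c$ by $1,\ldots,d$, and put $h_i=(1-r_i)/(1+r_i)$ and
$H=\sum_ih_i$. Note that $\Re h_i>0$. If a unit amplitude arrives at the end of
$c$, the amplitudes $o_i$ entering these bonds obey the vertex conditions
$1+\gamma_c=o_i(1+r_i)$ and $1-\gamma_c=\sum_io_i(1-r_i)$. Hence
$o_i=(1+h_i)/(1+H)$ and $\gamma_c=(1-H)/(1+H)$, and so
\begin{equation}\label{eq:rec}
 Y_c=1+\rho Z,\qquad Z=\sum_i|o_i|^2Y_i=\frac{4\Re H}{(1-\rho)|1+H|^2}.
\end{equation}

\begin{lemma}\label{lem:Y}
As $\epsilon\to0$, $Y_c\to\infty$ in probability, uniformly in $p$ and $q$.
\end{lemma}

\begin{proof}
Take any sequence of triples $(p,q,\epsilon)$ with $\epsilon\to0$. Passing to a
subsequence, we may assume that $q-1\to d_1\in[2,\infty]$ and
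$p-1\to d_2\in[1,\infty]$. We may also assume that $Y_c$ converges in law on
$[1,\infty]$, to $Y^{(1)}$ if $c$ ends at a hub and to $Y^{(2)}$ if it ends at a
centre. We must show that both limits are almost surely infinite. Put
$u_l(s)=\Prob(Y^{(l)}>\rme^s)$.

\emph{Step 1.} We claim that, with $\omega=\omega^{(d_1)}$,
\begin{equation}\label{eq:dom}
 1-u_1(s)\leq\E\prod_{i=1}^{d_1}
 \Bigl(1-u_2\Bigl(s-\log\frac{\omega_i}{\omega_0}\Bigr)\Bigr),
\end{equation}
and likewise with the indices $1$ and $2$ exchanged.

Let $\xi_i$ be new independent standard Cauchy variables, and set
$t_i=\Im h_i+\xi_i\Re h_i$. For $s>0$ we have
$\E(\rme^{-\rmi st_i}\mid r_i)=\rme^{-sh_i}$. This is analytic in $r_i$, whose
argument is uniform given $|r_i|$. By the mean value property,
$\E(\rme^{-\rmi st_i}\mid|r_i|)=\rme^{-s}$. So the $t_i$ are independent standard
Cauchy variables, \emph{independent of $Y_1,\ldots,Y_d$}. Form $\omega^{(d)}$ from
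them.

We can write $\sum_it_i=\Im H+\xi\Re H$, where $\xi$ is standard Cauchy given
$(h_i)$. Given $H$, this sum has modulus at least $|H|$ with probability at least
$\frac14$. As $d^{-1}\sum_it_i$ is standard Cauchy, $|1+H|/q$ is tight. The variable
$\Xi=\max_i|\xi_i|\Re h_i/\Re H$ is tight too, since a union bound gives
$\Prob(\Xi>s)\leq1/s$. By \eqref{eq:rec},
\[
 \beta:=\frac{\Re H}{|1+H|}=\frac\epsilon4\,\frac{|1+H|}q\,Z .
\]
So for fixed $y$, $\beta$ tends to zero in probability on the event $Y_c\leq y$.
Now
\[
 |1+\rmi t_i|\leq|1+h_i|+\Xi\Re H,\qquad
 \Bigl|1+\rmi\sum_it_i\Bigr|\geq|1+H|-|1-\rmi\xi|\Re H .
\]
Hence, for any $K$, and whenever the denominator on the right is positive,
\[
 \max_i\Bigl(\frac{\omega_i}{\omega_0}\min(Y_i,K)\Bigr)^{1/2}
 \leq\frac{\sqrt Z+\sqrt K\,\beta\,\Xi}{1-\beta|1-\rmi\xi|}.
\]
It follows that for $y<y'$,
\[
 \Prob(Y_c\leq y)\leq
 \Prob\Bigl(\max_i\frac{\omega_i}{\omega_0}\min(Y_i,K)\leq y'\Bigr)+o(1).
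\]
Keep only the $K$ largest $\omega_i$ in the maximum, and pass to the limit by lemma
\ref{lem:omega}(a). Letting $K\to\infty$ and then $y,y'\downarrow\rme^s$ gives
\eqref{eq:dom}.

\emph{Step 2.} Let $f_l=\Prob(Y^{(l)}<\infty)$. From \eqref{eq:dom},
$f_1\leq f_2^2$ and $f_2\leq f_1$. So either $f_1=f_2=0$, as required, or
$f_1=f_2=1$. Assume the latter, so that $u_l(s)\to0$ as $s\to\infty$. Since $u_2=1$
on $(-\infty,0)$, \eqref{eq:dom} and lemma \ref{lem:omega}(c) show that $u_1$ is
everywhere positive.

\emph{Step 3.} For $\delta>0$ and $l=1,2$ define a measure on $\R$ by
\[
 \mu_l(A)=\E\sum_{i\geq1}\sqrt{\frac{\omega_i}{\omega_0}}\;
 \one\Bigl\{\omega_0\geq\delta,\ \omega_i\geq\delta,\ \log\frac{\omega_i}{\omega_0}\in A\Bigr\},
 \qquad\omega=\omega^{(d_l)} .
\]
It is finite and compactly supported. It is even, by lemma \ref{lem:omega}(b),
because $\sqrt{\omega_i/\omega_0}=\omega_i/\sqrt{\omega_0\omega_i}$. By lemma
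\ref{lem:omega}(c) and monotone convergence, we can fix $\delta>0$ and
$\vartheta\in(0,1)$ so that $\mu=\vartheta^2\mu_1*\mu_2$ has mass $\mu(\R)>1$.

Keep in \eqref{eq:dom} only the indices counted by $\mu_1$, of which there are at
most $1/\delta$. For at most $1/\delta$ sufficiently small numbers $b_i\geq0$ we have
$1-\prod(1-b_i)\geq\vartheta\sum b_i$. The functions $g_l(s)=\rme^{s/2}u_l(s)$
therefore satisfy $g_1\geq\vartheta\mu_1*g_2$ and $g_2\geq\vartheta\mu_2*g_1$ for
large $s$. So $g_1\geq\mu*g_1$ on a half-line $[s_0,\infty)$. Let $\mu$ be supported
in $[-C,C]$, and let $I$ be a bounded interval in this half-line. Then
\[
 |I|\geq\iint_{s\in I,\ s-y\in I}\frac{g_1(s-y)}{g_1(s)}\,\mu(\rmd y)\,\rmd s
 \geq\mu(\R)\,(|I|-C).
\]
For the last step, note that $(s,y)\mapsto(s-y,-y)$ preserves the domain and the
measure and inverts the integrand, and that $b+1/b\geq2$. For long $I$ this is a
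contradiction.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:escape}]
Inject a unit amplitude at the hub end of $e$. The vector of amplitudes leaving the
hubs is then $a=R\delta_e$, and the total absorbed power is
$(1-z)(1+z)\|a\|^2=(1-\rho)\|a\|^2$. Direct the bonds $c$ at distance $\ell$ away
from $e$; if $\ell=0$, direct $e$ towards its centre. Their branches have no bonds
in common. The amplitude entering $c$ has modulus at least $|a(c)|$, with equality
if $c$ starts at a hub. Comparing absorbed powers gives
$\sum_cY_c|a(c)|^2\leq\|a\|^2$.

Let $Y_c^*$ be the smaller of the values of $Y$ for the two directions of $c$. It
does not depend on $x_c$. For any $K>0$,
\[
 \sum_c\kappa_\T(e,c)\leq\frac1K+(1-\rho)\sum_c\E\bigl[|R(c,e)|^2;\,Y_c^*\leq K\bigr].
\]
In each automorphism orbit of ordered pairs of bonds, a given bond occurs as often
in the first place as in the second. Indeed both numbers are the product of
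(degree $-1$) over the interior vertices of the connecting path. So we may
exchange $e$ and $c$ in the last summand, and bound the last term by
\[
 (1-\rho)\,\E\bigl[(RR^*)(e,e);\,Y_e^*\leq K\bigr]
 =\E\bigl[2\Re R(e,e)-1;\,Y_e^*\leq K\bigr]=\Prob(Y_e^*\leq K).
\]
Here we used $(1-\rho)RR^*=R+R^*-1$, and that for $t\geq1$ the entry $U^t(e,e)$ is a
polynomial in $\rme^{\rmi x_e}$ without constant term. Apply lemma \ref{lem:Y} and
let $K\to\infty$.
\end{proof}

\section{Proof of theorems \ref{thm:QE} and \ref{thm:main}}

Let $\Gamma$ be a simple biregular graph with degrees \eqref{eq:pq}. Fix a bond
$\tilde e$ of $\T$. For a covering map $\varpi:\T\to\Gamma$ with
$\varpi\tilde e=e$, put
\[
 \bar\kappa(e,e')=\sum_{\varpi\tilde e'=e'}\kappa_\T(\tilde e,\tilde e').
\]
This does not depend on $\varpi$, as $\kappa_\T$ is invariant under automorphisms.

\begin{proposition}\label{prop:compare}
Along a sequence of such graphs satisfying {\rm(C)}, and for fixed $\epsilon$,
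\[
 \frac1B\sum_{e,e'}|\kappa_\Gamma(e,e')-\bar\kappa(e,e')|\to0 .
\]
\end{proposition}

This is easy for bounded degrees. For large degrees the time $q/\epsilon$ may far
exceed the diameter of $\Gamma$. The point is then that the wave is carried by a
sparse set of resonant bonds, which forms a tree locally. The proof is given in
appendices \ref{app:A} and \ref{app:B}. The use of time averages and
non-backtracking walks in the next argument follows \cite{BKS,BrW}.

\begin{proof}[Proof of theorem \ref{thm:QE}]
If $\Gamma$ is bipartite, choose the hubs so that $3\leq p\leq q$. Otherwise
$\Gamma$ is $q$-regular, and we insert a centre in each bond, so that $p=2$. This
preserves (C), and (L) with a larger $\Lambda$. We may assume $\sigma\geq\frac12$.

The matrices $T_1=(qP_1-1)/(q-1)$ and $T_2=(pP_2-1)/(p-1)$ move a bond to a uniformly
chosen different bond at the same hub, or at the same centre. They are symmetric
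contractions fixing $\one$. We have $\|P_1T_2P_1\|\leq\sigma$ on $\one^\perp$.
Indeed, if $p=2$ this operator is the simple random walk on the original,
non-bipartite graph. If $p\geq3$, then $P_1P_2P_1$ is the two-step walk on the hubs,
so the eigenvalues in question lie in $[-\frac12,\sigma^2]$.

Let $g\perp\one$ be a unit vector, $g'=T_2T_1g$, and $\|T_1g'\|^2=1-\tau^2$ with
$\tau\geq0$. Since $T_1=P_1-(1-P_1)/(q-1)$ and $q\geq3$, both $\|(1-P_1)g\|$ and
$\|(1-P_1)g'\|$ are at most $2\tau$. Hence
\[
 1-\tau\leq\|T_1g'\|\leq\|P_1T_2P_1g\|+2\tau\leq\sigma+2\tau .
\]
So $\tau\geq(1-\sigma)/3$, and $\|T_1T_2T_1\|\leq\sigma_1<1$ on $\one^\perp$, where
$\sigma_1$ depends only on $\sigma$.

By invariance under automorphisms, $\bar\kappa$ is a convex combination of
alternating products of $T_1$ and $T_2$. The products with $\ell$ factors have the
total weight estimated in proposition \ref{prop:escape}, and their norm on
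$\one^\perp$ is at most $\sigma_1^{\lfloor\ell/4\rfloor}$. Therefore
\begin{equation}\label{eq:small}
 \|\bar\kappa\|_{\one^\perp}\to0\quad\text{as $\epsilon\to0$, uniformly along the sequence.}
\end{equation}

Given an observable $f$, let $g_e=BL_e(f_e-\bar f)/(2\Lambda|\Gamma|)$. Then
$|g_e|\leq1$ and $g\perp\one$. By \eqref{eq:RL} and proposition \ref{prop:torus},
\[
 \Var(f)\leq\frac{4\Lambda}B\,\E\sum_v|\langle v,gv\rangle|
 \leq4\Lambda\Bigl(\frac1B\,\E\sum_v\langle v,gv\rangle^2\Bigr)^{1/2}.
\]
On the other hand \eqref{eq:kappa} gives
\[
 \langle g,\kappa_\Gamma g\rangle
 =\E\sum_{v,v'}|\langle v,gv'\rangle|^2\,
 \Re\frac{1-\rho}{1-\rho\,\rme^{\rmi(\theta_v-\theta_{v'})}}
 \geq\E\sum_v\langle v,gv\rangle^2 ,
\]
because every term is non-negative. Thus
\[
 \frac{{\mathcal V}(\Gamma)^2}{16\Lambda^2}\leq\|\bar\kappa\|_{\one^\perp}
 +\frac1B\sum_{e,e'}|\kappa_\Gamma(e,e')-\bar\kappa(e,e')| .
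\]
Take the upper limit along the sequence using proposition \ref{prop:compare}, and
then let $\epsilon\to0$ using \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
The random walk on $K_{m,n}$ has no eigenvalues other than $0$ and $\pm1$. So if
$m\to\infty$, theorem \ref{thm:QE} applies by remark \ref{rem:C}. Conversely,
removing the class of $m$ vertices leaves $n$ components with
$\ell_j\leq\Lambda/n$. Theorem \ref{thm:lower} gives
\[
 {\mathcal V}(K_{m,n})\geq\frac1{136\,m}-\frac\Lambda n ,
\]
which has a positive lower limit along any subsequence on which $m$ is bounded.
\end{proof}

\appendix

\section{Appendix: A local approximation to $R$}\label{app:A}

We discard the bonds that are far from resonance. The idea is similar to the
truncation of heavy-tailed random matrices in \cite{BCC}. In both appendices
$\epsilon$ is fixed. Constants may depend on it, but never on $p$, $q$ or the graph.

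Consider a finite simple graph with degrees \eqref{eq:pq}. It has $n=B/q$ hubs, so
$(1-\rho)B=\epsilon n$. Put $\tn X^2=(1-\rho)B^{-1}\E\|X\|_\HS^2$, so that
$\tn R=1$. Write $P_1=JJ^*$, where the isometry $J:\C^n\to\C^B$ sends each hub to
$q^{-1/2}$ times the indicator of its bonds. The matrix $V$ is a direct sum of
independent blocks $V_j$, one for each centre $j$. So are the normal matrices
\[
 R_0=(1+zV)^{-1},\qquad F=2R_0-1 .
\]
Writing $\Re X=(X+X^*)/2$, we have
\begin{equation}\label{eq:F}
 \Re F=(1-\rho)R_0^*R_0,\qquad\E F=1,\qquad
 \|R_0\|\leq\frac{2q}\epsilon,\qquad\|F\|\leq\frac{4q}\epsilon .
\end{equation}

Fix $K\geq1$. Call an eigenvalue $\lambda$ of $V_j$ \emph{resonant} if
$|1+\lambda|\leq K/q$. Call a bond $e$ at $j$ \emph{active} if $|v(e)|^2\geq1/K$ for
the unit eigenvector $v$ of some resonant eigenvalue. Let $\Pi$ be the projection
onto the active bonds, $N_j$ the number of active bonds at $j$, and $\mathsf a$ the
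probability that a given bond is active.

\begin{lemma}\label{lem:active}
We have $\E N_j^2\leq C_Kp/q$ and ${\mathsf a}\leq C_K/q$. Moreover
$\eta_K:=\sup_{p,q}\tn{R_0(1-\Pi)}^2$ tends to zero as $K\to\infty$.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of resonant eigenvalues of $V_j$, so that $N_j\leq K\nu$. By
\eqref{eq:shift}, $\E\nu\leq Kp/q$. By interlacing, $\nu\leq1+\nu'$, where $\nu'$ is
binomial with mean at most $Kp/q\leq K$. Now $\nu^2\leq\nu+\nu'(\nu'+1)$ gives the
first bound, and ${\mathsf a}=\E N_j/p$ gives the second.

Summing over the eigenpairs $(\lambda,v)$ of one block,
\[
 \tn{R_0(1-\Pi)}^2=\frac1p\,\E\sum_v\frac{1-\rho}{|1+z\lambda|^2}\,\|(1-\Pi)v\|^2 .
\]
For resonant $\lambda$ the last factor is at most
$\sum_e|v(e)|^2\one\{|v(e)|^2<1/K\}$, and otherwise it is at most $1$. A common shift
of the phases rotates $\lambda$ and fixes $v$. The Poisson kernel in the sum has
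mean $1$, of which $O(1/K)$ comes from $|1+\lambda|>K/q$. By lemma \ref{lem:star} the
total is at most $\Prob(\omega_0^{(p-1)}<1/K)+O(1/K)$. This tends to zero uniformly
in $p$ by lemma \ref{lem:omega}(a).
\end{proof}

Let $\Omega$ be the projection onto the hubs with at most $K'$ active bonds, and put
$\hat J=\Pi J\Omega$.

\begin{lemma}\label{lem:local}
For each $\delta\in(0,1)$ there are constants $K,K',d_0,C,q_0$ with
$\eta_K\leq\delta$ and the following property. For $q\geq q_0$ and $2\leq p\leq q$
there is a polynomial $\mathcal P$ of degree at most $d_0$, independent of the graph,
such that
\[
 \hat R=R_0+A\,\Pi VR_0,\qquad A=2zR_0\hat J\,{\mathcal P}(\hat J^*F\hat J)\,\hat J^*,
\]
satisfy $\|A\|\leq C$ and $\tn{R-\hat R}\leq\delta$. On $\T$ the same formulas give
$\|A\|\leq C$ and $(1-\rho)\E\|(R-\hat R)\delta_e\|^2\leq\delta^2$.
\end{lemma}

\begin{proof}
For a $B\times n$ matrix $I$ and a scalar $c$ with $\Re c\geq\alpha>0$, define
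\[
 Q=\sqrt{1-\rho}\,R_0I,\quad Q'=\sqrt{1-\rho}\,I^*VR_0,\quad
 G=(c+I^*FI)^{-1},\quad\Theta(I,c)=QGQ' .
\]
By \eqref{eq:F}, $W=\Re G^{-1}$ dominates $\alpha$, $Q^*Q$ and $Q'Q'^*$. Also
$G=W^{-1/2}(1+\rmi S)^{-1}W^{-1/2}$ with $S$ Hermitian. Hence
\begin{equation}\label{eq:bounds}
 \|QG\|\leq\alpha^{-1/2},\qquad\|GQ'\|\leq\alpha^{-1/2},\qquad\|\Theta\|\leq1 .
\end{equation}
For two choices of $(I,c)$,
\begin{equation}\label{eq:three}
 \Theta_1-\Theta_2=Q_1G_1(Q_1'-Q_2')+Q_1G_1(G_2^{-1}-G_1^{-1})G_2Q_2'+(Q_1-Q_2)G_2Q_2' .
\end{equation}
We make four approximations, each with error at most $\delta/4$ in $\tn\cdot$.

\emph{Absorption at the hubs.} Let $U_\alpha=\bigl(\frac2{1+\alpha}P_1-1\bigr)V$ and
$R_\alpha=(1-zU_\alpha)^{-1}$. As $U_\alpha$ is a contraction, $U^t-U_\alpha^t$ has
norm at most $2$ and trace norm at most $2t\alpha n$. By \eqref{eq:shift},
\[
 \tn{R-R_\alpha}^2\leq\frac{1-\rho}B\sum_{t\geq0}\rho^t\,4t\alpha n\leq\frac{4\alpha}\epsilon .
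\]
Fix $\alpha$ small. Since $1-2zVR_0=F$, the Woodbury identity gives
\[
 R_\alpha=R_0+\frac{2z}{1-\rho}\,\Theta(J,\alpha).
\]
Changing $\Theta$ by $X$ changes this expression by at most
$(4\,\E\|X\|_\HS^2/\epsilon n)^{1/2}$ in $\tn\cdot$. So in the remaining steps it is
enough to make $n^{-1}\E\|X\|_\HS^2$ small.

\emph{Removing inactive bonds.} Adding $\pi$ to one phase conjugates $V$ by a
diagonal matrix of signs and leaves $\Pi$ unchanged. With permutation symmetry, this
shows that $\E(F-\Pi F\Pi)$ is the scalar $c_0=\E[F(e,e);\,e\text{ inactive}]$. By
\eqref{eq:F}, $\Re c_0\geq0$ and $|c_0|\leq1+4{\mathsf a}q/\epsilon$. We compare
$\Theta_1=\Theta(J,\alpha)$ with $\Theta_2=\Theta(\Pi J,\alpha+c_0)$.

The bonds at a hub lie in different blocks, and $R_0$ is normal. So $Q_1-Q_2$ and
$Q_1'-Q_2'$ each have mean square Hilbert--Schmidt norm at most $\eta_Kn$. Next,
$G_1^{-1}-G_2^{-1}=J^*(F-\Pi F\Pi-c_0)J$ is a sum over centres of independent centred
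matrices. The bonds of a block have different hubs, so compression by $J$ divides
the Hilbert--Schmidt norm of a block by $q$. Therefore
\[
 \E\|G_1^{-1}-G_2^{-1}\|_\HS^2\leq\frac{\E\|F-\Pi F\Pi\|_\HS^2}{q^2}
 \leq\frac{2\,\E\|F(1-\Pi)\|_\HS^2}{q^2}
 \leq\Bigl(\frac{16\eta_K}\epsilon+\frac4q\Bigr)n .
\]
By \eqref{eq:bounds} and \eqref{eq:three} the error is small for large $K$ and
$q_0$, which we now fix.

\emph{Removing crowded hubs.} By \eqref{eq:bounds} and \eqref{eq:three}, the
difference between $\Theta(\Pi J,\alpha+c_0)$ and $\Theta(\hat J,\alpha+c_0)$ has norm
at most $2$ and rank at most $4\rank(1-\Omega)$. Markov's inequality gives
$\E\rank(1-\Omega)\leq nq{\mathsf a}/K'\leq C_Kn/K'$. Fix $K'$ large.

\emph{Polynomial approximation.} Now $\|\hat J\|^2\leq K'/q$. So for $I=\hat J$ and
$c=\alpha+c_0$, the norms of $Q$, $Q'$ and $G^{-1}$ are at most a constant $C_1$. With
$\tau=\alpha/C_1^2$ we have $\|1-\tau G^{-1}\|^2\leq1-\alpha^2/C_1^2$. The series
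$G=\tau\sum_{l\geq0}(1-\tau G^{-1})^l$ thus converges at a uniform geometric rate,
and we define $\mathcal P$ by truncating it at a large $l=d_0$. The resulting change
in $\Theta$ has small norm and rank at most $n$. Finally $\hat J^*=\hat J^*\Pi$, and
$\|A\|\leq C$ because $\|R_0\|\,\|\hat J\|^2\leq2K'/\epsilon$.

The last bound holds on $\T$ for the same reason. The error estimate on $\T$ follows
by applying the finite case to graphs with the same $p,q$ and girth tending to
infinity. Such graphs exist as finite covers of $K_{p,q}$, free groups being
residually finite. The passage to the limit is justified because $\hat R\delta_e$
depends only on a bounded neighbourhood of $e$, and $R=\sum z^tU^t$ converges
geometrically.
\end{proof}

\section{Appendix: Proof of proposition \ref{prop:compare}}\label{app:B}

By passing to subsequences we may assume that $p,q$ are constant or that
$q\to\infty$. In the first case (C) implies that, for any fixed radius and all but
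$o(B)$ bonds $e$, the map $\varpi$ is injective on the ball about $\tilde e$. Any
fixed number of terms of the series \eqref{eq:kappa} then agree for these $e$. As
$\rho$ is fixed, the result follows.

Let $q\to\infty$. Fix $\delta$ and take $\hat R$ from lemma \ref{lem:local}.
Replacing $R$ by $\hat R$ changes each of $\kappa_\Gamma$ and $\bar\kappa$ by at most
$\delta(2+\delta)\leq3\delta$ in the norm $B^{-1}\sum_{e,e'}|\cdot|$.

The \emph{cluster} of a bond $e$ with centre $j$ is the union of $j$ and all paths
of at most $\ell=2d_0+3$ active bonds starting at $j$. It contains every active bond
at each of its centres. It also contains every active bond at its \emph{inner} hubs,
by which we mean those within $\ell-2$ active steps of $j$. From the formula for
$\hat R$, the vector $\hat R\delta_e$ is supported on the bonds at the centres of the
cluster, and is determined by the cluster together with the phases at those centres.

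Let $\cC$ be the cluster of $\tilde e$ in $\T$, let $j$ be the centre of $\tilde e$,
and put $X=(1-\rho)\|\hat R\delta_{\tilde e}\|^2$. Then $\E X\leq4$. Fix $N$, and call
$\cC$ \emph{good} if it has $|\cC|<N$ bonds and $\varpi$ is injective on its vertices.

\emph{Large clusters.} Explore $\cC$ outwards from $j$. The expected number of active
bonds at the new centres reached from one hub is at most $q\,\E N_j^2/p\leq C_K$. So
the expectation of $|\cC|$, given the phases at $j$, is $O(N_j)$. By lemma
\ref{lem:local} and \eqref{eq:F}, the average of $X$ over the $p$ choices of
$\tilde e$ at $j$ is at most
\[
 \frac{2(1-\rho)}p\,\bigl\|(1+zV_j)^{-1}(1-\Pi)\bigr\|_\HS^2+O\Bigl(\frac qpN_j\Bigr).
\]
These choices all have the same cluster. By symmetry, Markov's inequality and lemma
\ref{lem:active},
\begin{equation}\label{eq:large}
 \E\bigl[X;\,|\cC|\geq N\bigr]\leq2\eta_K+O\Bigl(\frac{q\,\E N_j^2}{pN}\Bigr)
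 \leq2\delta+\frac{C_\delta}N .
\end{equation}

\emph{Self-intersections.} The joint law of $X$ and $\cC$ is invariant under the
automorphisms fixing $\tilde e$. When we average over $e$ we may therefore take
$\varpi$ to be random and independent of the phases: choose $\varpi\tilde e$
uniformly, and extend outwards by a uniform bijection at each vertex. By
biregularity, the image of any fixed path in $\T$ is then a uniform non-backtracking
walk starting in a prescribed vertex class. Two given vertices at distance at most
$2\ell$ thus have the same image with probability at most $2\chi_{2\ell}$. Hence
\begin{equation}\label{eq:self}
 \frac1B\sum_e\E\bigl[X;\,|\cC|<N,\ \cC\text{ not good}\bigr]\leq4N^2\chi_{2\ell}\to0 .
\end{equation}

\emph{Good clusters.} Fix $\varpi$ and a good value $\cC_0$ of the cluster. Fix phases
at its centres such that the active bonds at these centres are exactly the bonds of
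$\cC_0$, and copy these phases to the centres of $\varpi\cC_0$. Let $s\leq Nq$ be the
number of bonds at inner hubs of $\cC_0$ that are not in $\cC_0$. In $\T$, the cluster
equals $\cC_0$ exactly when these $s$ bonds are inactive. This has conditional
probability $(1-{\mathsf a})^s$. In $\Gamma$, the cluster of $e$ equals $\varpi\cC_0$
exactly when their images are inactive.

An image whose centre lies in $\varpi\cC_0$ is automatically inactive. Otherwise it
would be the image of a bond of $\cC_0$; by injectivity that bond would have the same
hub as the original one, and so would equal it. Group the other images by their
centres. The groups are independent, and have sizes $s_i\leq N$ with
$\sum s_i\leq s$. For large $q$, the probability that all the images are inactive is
therefore at least
\[
 \prod_i(1-s_i{\mathsf a})\geq(1-{\mathsf a})^s\prod_i(1-s_i^2{\mathsf a}^2)
 \geq(1-{\mathsf a})^s(1-N^2q{\mathsf a}^2),
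\]
and $q{\mathsf a}^2\to0$ by lemma \ref{lem:active}.

On these two events $\hat R_\Gamma\delta_e$ is the image of
$\hat R_\T\delta_{\tilde e}$ under $\varpi$, which is injective on its support.
Different good clusters have different images, by uniqueness of lifts. Integrating
over the phases and summing over $\cC_0$, we find, uniformly in $e$ and $e'$,
\[
 \E|\hat R_\Gamma(e',e)|^2\geq(1-o(1))\sum_{\varpi\tilde e'=e'}
 \E\bigl[|\hat R_\T(\tilde e',\tilde e)|^2;\ \cC\text{ good}\bigr].
\]
Together with \eqref{eq:large} and \eqref{eq:self} this gives
\[
 \limsup\frac1B\sum_{e,e'}\bigl(\bar\kappa(e,e')-\kappa_\Gamma(e,e')\bigr)_+
 \leq8\delta+\frac{C_\delta}N .
\]
Both matrices are stochastic, so the sum of the absolute values is twice the sum of
the positive parts. Let $N\to\infty$ and then $\delta\to0$. \qed

\end{document}
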